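\documentclass{siamart251216}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,bm,booktabs}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[2][]{\lVert#2\rVert_{#1}}
\newcommand{\bl}{{\bm\ell}}
\headers{The combination technique in arbitrary dimension}{}
\title{The sparse-grid combination technique for general elliptic problems in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For general second-order elliptic Dirichlet problems on the $d$-dimensional cube, we decide whether the finite element combination technique retains the accuracy of sparse grids. On uniform grids the answer is negative for every $d\ge3$ and every polynomial degree $k$. One constant mixed-derivative term lowers the energy-norm order below one, although the solution is smooth. The worst-case order for constant coefficients is exactly $1/2$. On grids graded towards the faces the answer is positive. A grading that depends only on $k$ and $d$ gives the full order $k$ for all coercive problems with smooth data, with no logarithmic factor and no regularity assumption on the solution. A smaller index set gives the error $O(N^{-k})$ with $N$ degrees of freedom in total. The upper bounds are obtained by expressing mixed differences of noncommuting Galerkin projections through tensor products of one-dimensional projections that commute with differentiation.
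\end{abstract}

\section{Introduction}\label{sec:introduction}
The combination technique of Griebel, Schneider, and Zenger~\cite{GSZ} is a standard way of solving PDEs on sparse grids~\cite{BG}. It solves the problem independently on a family of small anisotropic tensor grids and adds the solutions with integer coefficients. If the underlying Galerkin projections commuted, the result would be the sparse-grid Galerkin solution~\cite{HGC}. In general they do not commute, and C\'ea's lemma says nothing about the combined solution. Its accuracy depends instead on an error splitting, which asserts that mixed differences of the discrete solutions are bounded by products of powers of the mesh sizes. This splitting is an assumption in~\cite{GSZ}. Bounds of the same type are assumed in multi-index Monte Carlo methods~\cite{HNT}.

The method has been justified in several cases. Bungartz, Griebel, R\"oschke, and Zenger~\cite{BGRZ} treated finite differences for the planar Laplace equation. For bilinear elements and general second-order operators on the square, Pflaum~\cite{Pflaum} proved first-order convergence in the energy norm, up to a logarithm. Pflaum and Zhou~\cite{PZ} covered general operators in two dimensions and Poisson's equation in every dimension. Griebel and Harbrecht~\cite{GH} analyzed operator equations on a product of two domains. Reisinger~\cite{Reisinger} derived the splitting for difference schemes in every dimension from regularity of semidiscrete problems, and applied this to model equations. To our knowledge, it has remained open whether the sparse-grid rate holds for general elliptic operators when $d\ge3$.

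A second difficulty is that smooth data rarely produce solutions with square-integrable mixed derivatives of high order. Nitsche~\cite{Nitsche} proposed to compensate for this by refining towards the endpoints in each coordinate. Dauge and Stevenson~\cite{DS} proved that the resulting sparse spaces approximate solutions of Poisson's equation at the one-dimensional rate in every dimension. These are results on best approximation. Graded grids have also been used with the combination technique in computations~\cite{GG}.

Our starting point is the construction of sparse-grid de Rham and BGG complexes by Hu and Li~\cite{HLdR,HL}. They use one-dimensional hierarchies linked by differentiation, generated by Alpert wavelets~\cite{Alpert} and their primitives. Each component of a field is assigned one member of the hierarchy in each coordinate. Products of differences of the one-dimensional projections then commute with the differential. They can be estimated one coordinate at a time and summed over any downward-closed set. Hu and Li use such products to transfer regular potentials to sparse spaces. We use them to transfer regularity of semidiscrete Galerkin solutions. The link is an exact recursion (\cref{prop:splitting}), which expresses a mixed Galerkin error through these products applied to mixed errors in fewer directions. Splitting the error by means of semidiscrete problems goes back to the works above, in particular~\cite{PZ,GH,Reisinger}. What we add is a weighted regularity theory for these problems that is uniform in the discretization, and a proof that their singularities are visible in the combined solution.

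Let $u_n^c$ be the level-$n$ combination of Galerkin solutions of degree $k$. On uniform grids we prove
\[
 \norm[H^1]{u-u_n^c}\lesssim2^{-\sigma n}\qquad(\sigma<\sigma_*),
\]
where $\sigma_*$ is bounded below in terms of ellipticity alone and equals $1/2$ when the principal part is constant (\cref{thm:main}). The value $1/2$ cannot be increased for any $d\ge3$ and any $k$, even if $u\in C^\infty(\overline\Omega)$ (\cref{thm:counter}). For instance, take trilinear elements, the operator $-\Delta-\partial_1\partial_2$, and $u=\prod_{j=1}^3\sin\pi x_j$. The combination technique then has order at most $3/4$, whereas the sparse-grid Galerkin method has order one. Thus the two-dimensional theory does not extend to general operators, although it does extend to variable diagonal diffusion (\cref{thm:diagonal}). On grids with grading exponent $\beta>2kd$ we obtain
\[
 \norm[H^1]{u-u_n^c}\lesssim2^{-kn}
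\]
for every coercive problem with smooth data. A smaller index set gives the error $O(N^{-k})$ (\cref{thm:optimal}). In particular, the approximation rate of~\cite{DS} holds for general operators in every dimension, and it is attained by independent full-grid solves.

\Cref{sec:background} describes the problem and the method. The commuting projections and the error recursion are given in \cref{sec:splitting}, and \cref{sec:stability} proves stability of the semidiscrete problems. \Cref{sec:rates} derives the convergence rates. \Cref{sec:counter} contains the counterexample.

\subsection{Notation}
Throughout, $d\ge2$, $k\ge1$, $I=(0,1)$, $\Omega=I^d$, and $[d]=\{1,\ldots,d\}$. The letters $B,R,S,T$ denote subsets of $[d]$, and $S^c=[d]\setminus S$. We write $(\cdot,\cdot)$ and $\norm\cdot$ for the $L^2$ inner product and norm. We set
\[
 Dv=(D_0v,\ldots,D_dv)=(v,\partial_1v,\ldots,\partial_dv),
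\]
so that $\norm{Dv}=\norm[H^1]v$. Constants hidden in $\lesssim$ and $\eqsim$ may depend on $d$, $k$, the data, and the fixed exponents and differentiation orders. They never depend on the mesh levels.

\section{Elliptic problems and full-grid discretization}\label{sec:background}
In this section, we fix the class of problems, the weighted norms, and the combination formula.

\subsection{The boundary value problem}
Let $A,b,c,f$ be smooth on $\overline\Omega$, with $A=(a_{ij})$ symmetric and positive definite. We assume that
\[
 a(v,w)=(A\nabla v,\nabla w)+(b\cdot\nabla v+cv,w)=:(\mathbf ADv,Dw)
\]
is coercive on $H_0^1(\Omega)$. Let $u\in H_0^1(\Omega)$ satisfy $a(u,w)=(f,w)$ for all $w\in H_0^1(\Omega)$. After an integration by parts, the adjoint form is of the same type, with the same $A$.

Choose constants $0<\kappa_-\le\kappa_+$ such that
\[
 \kappa_-\sum_ja_{jj}\xi_j^2\le A\xi\cdot\xi\le\kappa_+\sum_ja_{jj}\xi_j^2
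 \qquad\text{on }\overline\Omega\times\mathbb R^d.
\]
Put $\kappa=\kappa_+/\kappa_-$ and
\begin{equation}\label{eq:sigma}
 \sigma_*=\begin{cases}
 1/2,&A\text{ constant},\\
 1/(2\min\{d,\sqrt\kappa\}),&\text{otherwise}.
 \end{cases}
\end{equation}
Thus $1/(2d)\le\sigma_*\le1/2$, and for diagonal $A$ we may take $\sigma_*=1/2$. We fix $\sigma\in(0,\sigma_*)$.

Let $\delta(x)=\sin\pi x$ and $Z=\delta\,\dd/\dd x$. Their counterparts in the variable $x_j$ are $\delta_j$ and the conormal derivative $Z_j=\delta_j\partial_j$. For scalar or vector fields, define
\[
 \norm[S,m]g=\sum_{\bm\alpha\in\mathbb N_0^S,\ |\bm\alpha|_1\le m}\norm{\rho_SZ^{\bm\alpha}g},
 \qquad \rho_S=\prod_{j\in S}\delta_j^{-\sigma},\qquad
 Z^{\bm\alpha}=\prod_{j\in S}Z_j^{\alpha_j}.
\]
These norms are finite on $C^\infty(\overline\Omega)$ because $\sigma<1/2$.

\subsection{Tensor-product spaces and the combination formula}
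Fix a grading exponent $\beta\ge1$. For $\ell\ge0$, the mesh $\mathcal T_\ell$ of $I$ has the nodes
\[
 \tfrac12(i2^{-\ell})^\beta\quad\text{and}\quad1-\tfrac12(i2^{-\ell})^\beta,
 \qquad0\le i\le2^\ell.
\]
The meshes are nested, and they are uniform for $\beta=1$. Let $X_\ell\subset H_0^1(I)$ consist of the continuous piecewise polynomials of degree at most $k$ on $\mathcal T_\ell$, and let $X_{-1}=\{0\}$.

For $\bl\in\{-1,0,1,\ldots\}^d$, let $u_\bl$ be the Galerkin solution in $\bigotimes_jX_{\ell_j}$. For $\bl\in\mathbb N_0^d$ and a finite downward-closed set $\mathcal L\subset\mathbb N_0^d$, define
\[
 \Delta_\bl u=\sum_{\bm z\in\{0,1\}^d}(-1)^{|\bm z|_1}u_{\bl-\bm z},
 \qquad u_{\mathcal L}^c=\sum_{\bl\in\mathcal L}\Delta_\bl u.
\]
The choice $\mathcal L=\{|\bl|_1\le n\}$ gives the classical formula
\begin{equation}\label{eq:combination}
 u_n^c=\sum_{q=0}^{d-1}(-1)^q\binom{d-1}q\sum_{\bl\in\mathbb N_0^d,\ |\bl|_1=n-q}u_\bl.
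\end{equation}

We also need spaces that are discrete in some directions only. Fix $\bl$, and write $h_j=2^{-\ell_j}$ and $h_T=\prod_{j\in T}h_j$. Let $V_T$ be the closed subspace of $H_0^1(\Omega)$ whose members belong to $X_{\ell_j}$ as functions of $x_j$, for every $j\in T$. For $\bm g\in L^2(\Omega)^{d+1}$, define $K_T\bm g\in V_T$ by
\[
 a(K_T\bm g,w)=(\bm g,Dw),\qquad w\in V_T.
\]
The Galerkin projection onto $V_T$ is $G_Tv=K_T(\mathbf ADv)$. The semidiscrete solutions are $u_T=G_Tu=K_T(f,0,\ldots,0)$. In particular, $u_\emptyset=u$ and $u_{[d]}=u_\bl$.

\section{Commuting interpolation and error splitting}\label{sec:splitting}
The projections $G_T$ have no tensor-product structure. We compare them with projections that have this structure and commute with $D$.

\subsection{One-dimensional projections}
Let $P_\ell$ be the $L^2$ projection onto discontinuous piecewise polynomials of degree at most $k-1$ on $\mathcal T_\ell$. For $g\in L^2(I)\cap H^1_{\rm loc}(I)$, let $\Pi_\ell g\in X_\ell$ match the values of $g$ at the interior nodes and its moments of degree at most $k-2$ on each cell. No boundary values of $g$ are used. Set $P_{-1}=\Pi_{-1}=0$. These are the canonical projections of~\cite[Section 3.2]{HL}, adapted to graded meshes and zero boundary values. Integration by parts on each cell gives
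\begin{equation}\label{eq:commute}
 (\Pi_\ell g)'=P_\ell g',\qquad g\in H_0^1(I).
\end{equation}

\begin{lemma}\label{lem:1d}
Let $h=2^{-\ell}$ and $\tau>0$. If $Q=P_\ell$ and $1\le r\le k$, or if $Q=\Pi_\ell$ and $1\le r\le k+1$, then
\[
 \norm{g-Qg}\lesssim h^{\min\{r,\beta\tau\}}\sum_{\alpha=0}^r\norm{\delta^{-\tau}Z^\alpha g}.
\]
\end{lemma}
\begin{proof}
The case $\ell=-1$ is trivial. By symmetry, it suffices to consider the cells $K=[y_i,y_{i+1}]$ with $y_i=(ih)^\beta/2$ and $0\le i<2^\ell$.

For $i\ge1$, we have $\delta\eqsim(ih)^\beta$ and $|K|\lesssim\delta/i$ on $K$. The Bramble--Hilbert lemma gives
\[
 \norm[L^2(K)]{g-Qg}\lesssim|K|^r\norm[L^2(K)]{g^{(r)}}
 \lesssim i^{-r}(ih)^{\beta\tau}\norm[L^2(K)]{\delta^{r-\tau}g^{(r)}}.
\]
Here $i^{-r}(ih)^{\beta\tau}\le h^{\min\{r,\beta\tau\}}$. Moreover, $\delta^rg^{(r)}$ is a combination of $Zg,\ldots,Z^rg$ with bounded coefficients.

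For $i=0$, scaling and the trace inequality on $[y_1/2,y_1]$ give
\[
 \norm[L^2(K)]{Qg}\lesssim\norm[L^2(K)]g+|K|^{1/2}|g(y_1)|
 \lesssim\norm[L^2(K)]g+\norm[L^2(K)]{Zg}.
\]
On this cell, $1\lesssim h^{\beta\tau}\delta^{-\tau}$. Summing the squares over all cells completes the proof.
\end{proof}

\subsection{Tensor-product details}
With $\bl$ fixed, let $\Pi^{(j)}$ and $P^{(j)}$ denote $\Pi_{\ell_j}$ and $P_{\ell_j}$ acting in $x_j$. The component $D_iv$ is assigned the projection
\[
 Q_i^{(j)}=\begin{cases}P^{(j)},&i=j,\\ \Pi^{(j)},&i\ne j,\end{cases}
\]
in the $j$th coordinate. This is the coordinate-weight rule of~\cite{HL} for functions and their gradients. Define
\[
 \Pi^S=\prod_{j\in S}\Pi^{(j)},\qquad E_S=\prod_{j\in S}(\id-\Pi^{(j)}).
\]

\begin{lemma}\label{lem:tensor}
Let $S\cap S'=S\cap R=\emptyset$ and $1\le r\le k$. Suppose that $v\in V_R$ and $\norm[S\cup S',m+r|S|]{Dv}<\infty$. Then $\Pi^Sv\in V_{R\cup S}$, $E_Sv\in V_R$, and
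\begin{align}
 D_iE_Sv&=\prod_{j\in S}(\id-Q_i^{(j)})\,D_iv,\qquad0\le i\le d,\label{eq:tensor-commute}\\
 \norm[S',m]{DE_Sv}&\lesssim h_S^{\min\{r,\beta\sigma\}}\norm[S\cup S',m+r|S|]{Dv}.\label{eq:tensor-bound}
\end{align}
\end{lemma}
\begin{proof}
By induction on $|S|$, we may assume $S=\{j\}$. As a function of $x_j$ with values in $H_0^1(I^{d-1})$, $v$ belongs to $L^2\cap H^1_{\rm loc}$. Its cell moments and interior nodal values therefore lie in $H_0^1(I^{d-1})$. They are discrete in the directions of $R$, and taking them commutes with $\partial_i$ for $i\ne j$. This proves the inclusions, and \eqref{eq:tensor-commute} for $i\ne j$. The case $i=j$ is \eqref{eq:commute}.

The operators $Q_i^{(j)}$ commute with the weights and conormal derivatives in the directions of $S'$. Applying \cref{lem:1d} in $x_j$ with $\tau=\sigma$ and integrating in the other variables gives \eqref{eq:tensor-bound}.
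\end{proof}

\subsection{A recursion for mixed errors}
For disjoint $B$ and $T$, define
\[
 e_{B,T}=\sum_{R\subset T}(-1)^{|T\setminus R|}u_{B\cup R}\in V_B.
\]
This is the mixed error in the directions of $T$ when those of $B$ are already discrete. It is Galerkin orthogonal to $V_{B\cup T}$:
\begin{equation}\label{eq:orthogonal}
 G_{B\cup T}e_{B,T}=\sum_{R\subset T}(-1)^{|T\setminus R|}u_{B\cup T}=0
 \qquad(T\ne\emptyset).
\end{equation}
If $B=T^c$, every term of $e_{B,T}$ with $R\ne T$ is independent of some level $\ell_j$. Displaying the dependence on the levels, we obtain
\begin{equation}\label{eq:difference}
 \Delta_\bl u=\sum_{\bm z\in\{0,1\}^d}(-1)^{|\bm z|_1}e_{T^c,T}(\bl-\bm z)
 \qquad\text{for every }T\subset[d].
\end{equation}

The hypothesis of the next proposition will follow from \cref{thm:stability}.
\begin{proposition}\label{prop:splitting}
Suppose that $\norm[R^c,m]{Du_R}<\infty$ for all $R$ and $m$. For disjoint $B$ and $T\ne\emptyset$,
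\begin{equation}\label{eq:recursion}
 e_{B,T}=-(\id-G_{B\cup T})\sum_{\emptyset\ne S\subset T}E_Se_{B,T\setminus S}.
\end{equation}
\end{proposition}
\begin{proof}
Interchanging the sums and using \cref{lem:tensor}, we find
\begin{align*}
 \sum_{S\subset T}E_Se_{B,T\setminus S}
 &=\sum_{R\subset T}\ \prod_{j\in T\setminus R}(E_{\{j\}}-\id)\,u_{B\cup R}\\
 &=\sum_{R\subset T}(-1)^{|T\setminus R|}\Pi^{T\setminus R}u_{B\cup R}\in V_{B\cup T}.
\end{align*}
Hence $\id-G_{B\cup T}$ annihilates this sum. By \eqref{eq:orthogonal}, it leaves the term with $S=\emptyset$ unchanged.
\end{proof}

\section{Stability of semidiscrete problems}\label{sec:stability}
To iterate \eqref{eq:recursion}, we need bounds for $K_T$ in the norms $\norm[S,m]\cdot$ with $S\subset T^c$. Fix such sets, let $v=K_T\bm g$, and introduce the bounded weight
\[
 \rho=\prod_{j\in S}(\delta_j+\varepsilon)^{-\sigma},\qquad0<\varepsilon\le1.
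\]
We first prove, uniformly in $\varepsilon$, that
\begin{equation}\label{eq:garding}
 \norm{\rho\nabla v}\lesssim\norm{\rho\bm g}+\norm{\rho v}.
\end{equation}

\subsection{Weighted energy estimates}
Let $q_j=\pi\cot\pi x_j$, so that $\partial_jq_j=-q_j^2-\pi^2$. Let $Y$ be a smooth vector field on $\overline\Omega$ with $Y_j>0$. Expanding $\int_\Omega\Div(w^2q_jY)=0$ for $w\in C_c^\infty(\Omega)$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hardy}
 \norm{Y_j^{1/2}q_jw}\le2\norm{Y_j^{-1/2}Y\cdot\nabla w}+\norm{Y_j^{-1/2}(\Div Y)w}.
\end{equation}
This Hardy inequality extends to $H_0^1(\Omega)$ by density.

\begin{lemma}\label{lem:variable}
Estimate \eqref{eq:garding} holds if $2\sigma\min\{d,\sqrt\kappa\}<1$.
\end{lemma}
\begin{proof}
Put $w=\rho v$, $\bm p=w\nabla\log\rho$, and $\norm[A]{\bm p}^2=(A\bm p,\bm p)$. Then $|p_j|\le\sigma|q_jw|$. Let $\bm e_j$ be the $j$th unit vector. Taking $Y=A\bm e_j$ and $Y=a_{jj}\bm e_j$ in \eqref{eq:hardy} gives, respectively,
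\[
 \norm{a_{jj}^{1/2}q_jw}\le2\norm[A]{\nabla w}+C\norm w,\qquad
 \norm{a_{jj}^{1/2}q_jw}\le2\norm{a_{jj}^{1/2}\partial_jw}+C\norm w.
\]
Combine the first bound with the triangle inequality, and the second with the definition of $\kappa$. This yields
\begin{equation}\label{eq:p}
 \norm[A]{\bm p}\le2\sigma\min\{d,\sqrt\kappa\}\norm[A]{\nabla w}+C\norm w.
\end{equation}
Since $\rho$ does not depend on the discrete variables, $\rho w\in V_T$. We have $\rho\nabla v=\nabla w-\bm p$ and $\rho^{-1}\nabla(\rho w)=\nabla w+\bm p$. Testing with $\rho w$ and using the symmetry of $A$ gives
\[
 \norm[A]{\nabla w}^2-\norm[A]{\bm p}^2\lesssim(\norm{\rho\bm g}+\norm w)\norm{Dw}.
\]
By \eqref{eq:p}, $\norm{\nabla w}+\norm{\bm p}\lesssim\norm{\rho\bm g}+\norm w$, which implies \eqref{eq:garding}.
\end{proof}

For constant $A$, convexity of the cube gives the full range of exponents. The proof combines a semidiscrete version of Kato's inequality~\cite{Kato} with Stein's argument for power weights~\cite{Stein}.

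\begin{lemma}\label{lem:constant}
Estimate \eqref{eq:garding} holds if $A$ is constant and $\sigma<1/2$.
\end{lemma}
\begin{proof}
We may assume $S\ne\emptyset$. Write points of $\Omega$ as $(x,t)$, where $x\in\omega=I^\nu$ collects the $\nu=|T^c|$ continuous variables. Let $|\cdot|_t$ be the $L^2$ norm in $t$, or the Euclidean norm if $T=\emptyset$. For $F\in L^2(\Omega)^d$, put $\mathcal KF=\nabla w$, where $w\in V_T$ satisfies
\[
 (A\nabla w,\nabla w')=(F,\nabla w'),\qquad w'\in V_T.
\]
The operator $\mathcal K$ is self-adjoint and uniformly bounded on $L^2$. Integration by parts shows that $\nabla v=\mathcal KF$ for
\[
 F=(g_1,\ldots,g_d)+vb-\bm e_1\int_0^{x_1}\bigl(g_0+(\Div b-c)v\bigr)\,\dd x_1'.
\]
Each factor of $\rho$ is bounded below and has bounded $L^2(I)$ norm, so $\norm{\rho F}\lesssim\norm{\rho\bm g}+\norm{\rho v}$. It remains to prove $\norm{\rho\mathcal KF}\lesssim\norm{\rho F}$ for every $F$.

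\emph{A local gradient bound.}
Let $x\in\omega$, and suppose that $F$ vanishes over the ball $\mathcal B(x,r)\subset\mathbb R^\nu$. We claim that
\begin{equation}\label{eq:lipschitz}
 |\nabla w(x)|_t^2\lesssim r^{-\nu}\int_{\mathcal B(x,r)\cap\omega}|\nabla w|_t^2=:M^2.
\end{equation}
In $\mathcal B(x,r)\cap\omega$, the function $w$ solves a finite homogeneous elliptic system with constant coefficients. It is therefore smooth in $x$, and its $x$-derivatives solve the same system. Testing with $\chi^2w$, for a cutoff $\chi$ in $x$ supported in this set, gives
\[
 \int\chi^2|\nabla w|_t^2\lesssim\int|\nabla\chi|^2|w|_t^2,
\]
with a constant depending only on $A$. Let $r_0=\dist(x,\partial\omega)$. If $r_0\ge r/16$, we apply this Caccioppoli inequality to the $x$-derivatives of $w$. The Sobolev embedding for Hilbert-valued functions then gives \eqref{eq:lipschitz}.

Suppose now that $r_0<r/16$. Put $U=|w|_t$ and $U_\gamma=(U^2+\gamma^2)^{1/2}$, and let $A'$ be the block of $A$ belonging to $x$. Since $\int w\nabla_tw\,\dd t=0$, we have $\int w\nabla w\,\dd t=(U_\gamma\nabla U_\gamma,0)$. The Cauchy--Schwarz inequality therefore gives
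\[
 A'\nabla U_\gamma\cdot\nabla U_\gamma\le\int A\nabla w\cdot\nabla w\,\dd t.
\]
Testing with $\chi w/U_\gamma$ for $\chi\ge0$, we obtain
\[
 \int A'\nabla U_\gamma\cdot\nabla\chi
 =-\int\frac\chi{U_\gamma}\Bigl(\int A\nabla w\cdot\nabla w\,\dd t-A'\nabla U_\gamma\cdot\nabla U_\gamma\Bigr)\le0.
\]
Letting $\gamma\to0$ shows that $U$ is a subsolution for $-\Div A'\nabla$ in $\mathcal B(x,r)\cap\omega$. It is nonnegative and belongs to $H_0^1(\omega)$, so its zero extension is a subsolution in $\mathcal B(x,r)$.

This extension vanishes on one side of the hyperplane $H$ containing the face nearest to $x$. The mean-value inequality, Poincar\'e's inequality, and $|\nabla U|\le|\nabla w|_t$ give $U\lesssim rM$ on $\mathcal B(x,r/2)$. Consider the half-ball of radius $r/4$ centered at the point of $H$ nearest to $x$. Compare $U$ there with a multiple of the solution that is zero on the flat boundary and one on the curved boundary. This gives $U\lesssim M\dist(\cdot,H)\lesssim r_0M$ on $\mathcal B(x,r_0)$. The interior case on $\mathcal B(x,r_0/2)$ and the Caccioppoli inequality on $\mathcal B(x,r_0)$ now prove \eqref{eq:lipschitz}.

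\emph{An off-diagonal bound.}
Let $F$ be supported over $\mathcal B(y,r)$, where $|x-y|=4r$. For $F'$ supported over $\mathcal B(x,2r)$, \eqref{eq:lipschitz} gives $|\mathcal KF'|_t\lesssim r^{-\nu/2}\norm{F'}$ on $\mathcal B(y,r)$. By self-adjointness, the $L^2$ norm of $\mathcal KF$ over $\mathcal B(x,2r)$ is at most $Cr^{-\nu/2}\int|F|_t$. A second application of \eqref{eq:lipschitz} gives $|\mathcal KF(x)|_t\lesssim r^{-\nu}\int|F|_t$. Any $F$ that vanishes near $x$ is a finite sum of such pieces, carried by disjoint sets. For these $F$,
\begin{equation}\label{eq:kernel}
 |\mathcal KF(x)|_t\lesssim\int_\omega|x-y|^{-\nu}|F(y)|_t\,\dd y.
\end{equation}

\emph{The weighted bound.}
Replace $\rho$ by the equivalent weight $\prod_{j\in S}p(x_j)^{-\sigma}$, where $p(\xi)=\min\{\xi,1-\xi\}+\varepsilon$. Its superlevel sets $O$ have boundaries of measure zero. Hence \eqref{eq:kernel} applies almost everywhere to both terms of
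\[
 1_O\mathcal K-\mathcal K1_O=1_O\mathcal K1_{O^c}-1_{O^c}\mathcal K1_O.
\]
Integration over the levels gives
\[
 |(\rho\mathcal KF-\mathcal K(\rho F))(x)|_t
 \lesssim\int_\omega\Bigl|\frac{\rho(x)}{\rho(y)}-1\Bigr|\,\frac{|\rho F(y)|_t}{|x-y|^\nu}\,\dd y.
\]
With $r_j=(p(y_j)/p(x_j))^\sigma$, we have
\[
 \frac{\rho(x)}{\rho(y)}-1=\sum_{\emptyset\ne R\subset S}\prod_{j\in R}(r_j-1).
\]
For each $R$, apply Young's convolution inequality in the variables outside $R$. This replaces $|x-y|^{-\nu}$ by $C|x_R-y_R|^{-|R|}\le C\prod_{j\in R}|x_j-y_j|^{-1}$. We are left with a tensor product of the kernels $|r_j-1|/|x_j-y_j|$.

Since $|x_j-y_j|\ge|p(x_j)-p(y_j)|$, each of these kernels is dominated by $|(p'/p)^\sigma-1|/|p-p'|$ in the variables $p=p(x_j)$ and $p'=p(y_j)$. This kernel is homogeneous of degree $-1$, and
\[
 \int_0^\infty\frac{|\xi^\sigma-1|}{|\xi-1|}\,\xi^{-1/2}\,\dd\xi<\infty
\]
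because $\sigma<1/2$. By Schur's test it is bounded on $L^2(0,\infty)$. Thus the commutator has norm at most $C\norm{\rho F}$, and so does $\mathcal K(\rho F)$.
\end{proof}

\subsection{Level-uniform conormal regularity}
The flow of $Z_j$ preserves $V_T$ when $j\notin T$. This upgrades the weighted energy estimate to derivatives of every order.

\begin{theorem}[Level-uniform regularity]\label{thm:stability}
For $\sigma<\sigma_*$, $S\subset T^c$, and $m\ge0$,
\[
 \norm[S,m]{DK_T\bm g}\lesssim\norm[S,m]{\bm g},\qquad
 \norm[S,m]{DG_Tw}\lesssim\norm[S,m]{Dw}.
\]
\end{theorem}
\begin{proof}
The second bound follows from the first, since $\mathbf A$ is smooth. Let $v=K_T\bm g$ and start with $m=0$. Inequality \eqref{eq:hardy} with $Y=\bm e_j$ gives
\[
 \norm{q_j\rho v}\le2\norm{\rho\partial_jv}+2\sigma\norm{q_j\rho v},
\]
and hence $\norm{q_j\rho v}\lesssim\norm{\rho\nabla v}$. Let $0<\gamma\le1/2$. Where $\delta_j<\gamma$, we have $1\le\gamma|q_j|$. Where $\delta_j\ge\gamma$ for all $j\in S$, we have $\rho\le\gamma^{-d}$. Therefore
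\[
 \norm{\rho v}\le C\gamma\norm{\rho\nabla v}+\gamma^{-d}\norm v.
\]
Coercivity gives $\norm v\lesssim\norm{\bm g}\lesssim\norm{\rho\bm g}$. By \cref{lem:variable,lem:constant}, \eqref{eq:garding} holds, and for small fixed $\gamma$ it yields $\norm{\rho Dv}\lesssim\norm{\rho\bm g}$. Letting $\varepsilon\to0$ proves the case $m=0$.

Let $m\ge1$ and $j\in S$. The flow $\phi_t$ of $Z$ consists of smooth diffeomorphisms of $[0,1]$. Let $\Phi_t$ apply $\phi_t$ to $x_j$, and put $v_t=v\circ\Phi_t$. Then $Dv_t=J_t\,(Dv)\circ\Phi_t$, where $J_t$ is diagonal, with entry $\phi_t'$ in position $j$ and ones elsewhere. Composition with $\Phi_t$ is a bijection of $V_T$. After a change of variables, $v_t$ therefore solves the problem on $V_T$ with coefficients and data
\[
 \mathbf A_t=\phi_t'J_t^{-1}(\mathbf A\circ\Phi_t)J_t^{-1},\qquad
 \bm g_t=\phi_t'J_t^{-1}(\bm g\circ\Phi_t).
\]
Consequently,
\[
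 v_t-v=K_T\bigl(\bm g_t-\bm g-(\mathbf A_t-\mathbf A)Dv_t\bigr).
\]
Since $\bm g,Z_j\bm g\in L^2$, the argument of $K_T$ divided by $t$ converges in $L^2$ as $t\to0$. We obtain
\[
 Z_jv=K_T(Z_j\bm g+M_1\bm g+M_2Dv)
\]
with matrices $M_1,M_2$ that are smooth on $\overline\Omega$ and independent of $\bl$. The case $m-1$ now gives $\norm[S,m-1]{DZ_jv}\lesssim\norm[S,m]{\bm g}$. Finally, $DZ_jv$ and $Z_jDv$ differ only by $\delta_j'\partial_jv$ in component $j$. This completes the induction.
\end{proof}

\section{Convergence rates}\label{sec:rates}
We now insert the interpolation and stability bounds into the recursion. Set $s=\min\{k,\beta\sigma\}$.

\begin{theorem}[Error splitting]\label{thm:main}
For every $\sigma<\sigma_*$, all disjoint $B,T$, and all $m\ge0$,
\begin{equation}\label{eq:mixed}
 \norm[(B\cup T)^c,m]{De_{B,T}}\lesssim h_T^s.
\end{equation}
Moreover, $u=\sum_{\bl\in\mathbb N_0^d}\Delta_\bl u$ in $H^1(\Omega)$, and
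\begin{equation}\label{eq:basic-rate}
 \norm[H^1]{\Delta_\bl u}\lesssim2^{-s|\bl|_1},\qquad
 \norm[H^1]{u-u_n^c}\lesssim(n+1)^{d-1}2^{-sn}.
\end{equation}
\end{theorem}
\begin{proof}
We prove \eqref{eq:mixed} for all $m$ by induction on $|T|$. For $T=\emptyset$, it is \cref{thm:stability} with $\bm g=(f,0,\ldots,0)$. This also verifies the hypothesis of \cref{prop:splitting}. For $T\ne\emptyset$, put $S'=(B\cup T)^c$. By \eqref{eq:recursion}, \cref{thm:stability}, and \eqref{eq:tensor-bound},
\[
 \norm[S',m]{De_{B,T}}
 \lesssim\sum_{\emptyset\ne S\subset T}h_S^s\norm[S\cup S',m+k|S|]{De_{B,T\setminus S}}.
\]
The set $S\cup S'$ is the complement of $B\cup(T\setminus S)$. The induction hypothesis therefore bounds each term by $Ch_S^sh_{T\setminus S}^s=Ch_T^s$.

Identity \eqref{eq:difference} with $T=[d]$ gives the first bound in \eqref{eq:basic-rate}. Hence the series converges absolutely. Its sum over $\{0,\ldots,M\}^d$ is $u_{(M,\ldots,M)}$, which tends to $u$ by C\'ea's lemma. Summing over $|\bl|_1>n$ gives the second bound.
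\end{proof}

\subsection{Optimal rates on graded grids}
Assume now that $\beta\sigma>k$, so that $s=k$. In each component of \eqref{eq:tensor-commute}, at most one coordinate carries the lower-order projection $P^{(j)}$. We use this to remove the logarithmic factor. Write $\bar h_T=\max_{j\in T}h_j$.

\begin{lemma}\label{lem:duality}
For disjoint $B$ and $T\ne\emptyset$, we have $\norm{e_{B,T}}\lesssim\bar h_Th_T^k$.
\end{lemma}
\begin{proof}
Put $e=e_{B,T}$, and let $\varphi_R\in V_R$ satisfy $a(w,\varphi_R)=(e,w)$ for all $w\in V_R$. For $j\notin R$, let $g$ be the primitive of $e$ in $x_j$ that vanishes at $x_j=0$. Then $(e,w)=-(g,\partial_jw)$ and $\norm[\{j\},1]g\lesssim\norm e$. \Cref{thm:stability} for the adjoint form gives $\norm[\{j\},1]{D\varphi_R}\lesssim\norm e$. By C\'ea's lemma and \eqref{eq:tensor-bound} with $r=1$,
\[
 \norm[H^1]{\varphi_R-\varphi_{R\cup\{j\}}}\lesssim\norm{DE_{\{j\}}\varphi_R}\lesssim h_j\norm e.
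\]
Add the directions of $T$ to $B$ one at a time. Since $e\in V_B$, \eqref{eq:orthogonal} and \eqref{eq:mixed} give
\[
 \norm e^2=a(e,\varphi_B-\varphi_{B\cup T})\lesssim h_T^k\,\bar h_T\norm e,
\]
as required.
\end{proof}

\begin{lemma}\label{lem:gain}
There is $\eta>0$, depending only on $d,k,\beta,\sigma$, such that
\[
 \norm[H^1]{\Delta_\bl u}\lesssim2^{-k|\bl|_1-\eta(|\bl|_1-|\bl|_\infty)}.
\]
\end{lemma}
\begin{proof}
Put $\tau=k/\beta<\sigma$, $\vartheta=(\sigma-\tau)/(1+\sigma)$, and $\eta_0=\min\{\beta\sigma-k,\vartheta/2\}$. We first show that
\begin{equation}\label{eq:gain}
 \norm{De_{B,T}}\lesssim\bar h_T^{\eta_0}h_T^k\qquad(|T|\ge2).
\end{equation}
By \eqref{eq:recursion}, it suffices to bound $D_iE_Se_{B,T\setminus S}$ for $\emptyset\ne S\subset T$ and $0\le i\le d$.

If $S\ne\{i\}$, the product in \eqref{eq:tensor-commute} contains a factor $\id-\Pi^{(j)}$. Apply \cref{lem:1d} with weight exponent $\sigma$, taking $r=k+1$ for this factor and $r=k$ for the others. Together with \eqref{eq:mixed}, this gives the bound $Ch_j^{\eta_0}h_T^k$.

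If $S=\{i\}$, put $e=e_{B,T\setminus\{i\}}$ and $M=h_{T\setminus\{i\}}^k$. \Cref{lem:1d} with weight exponent $\tau$ and H\"older's inequality give
\begin{equation}\label{eq:holder}
 \norm{(\id-P^{(i)})\partial_ie}
 \lesssim h_i^k\sum_{\alpha\le k}
 \norm{\delta_i^{-\sigma}Z_i^\alpha\partial_ie}^{1-\vartheta}
 \norm{\delta_iZ_i^\alpha\partial_ie}^\vartheta.
\end{equation}
The first norm on the right is $O(M)$ by \eqref{eq:mixed}. The second is bounded by $C\sum_{\gamma\le k+1}\norm{Z_i^\gamma e}$. Since $\delta$ vanishes linearly at the endpoints, integration by parts with $Z_i^*=-Z_i-\delta_i'$ produces no boundary terms. By \cref{lem:duality} and \eqref{eq:mixed},
\[
 \norm{Z_i^\gamma e}^2=(e,(Z_i^*)^\gamma Z_i^\gamma e)\lesssim\bar h_TM^2.
\]
Thus \eqref{eq:holder} is at most $C\bar h_T^{\vartheta/2}h_T^k$, and \eqref{eq:gain} follows.

Order the coordinates so that $\ell_1\ge\cdots\ge\ell_d$, and put $L_m=\sum_{j\ge m}\ell_j$, with $L_{d+1}=0$. Use \eqref{eq:difference} and \eqref{eq:gain} with $T=\{1,\ldots,m\}$ for each $m\ge2$. This gives
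\[
 \norm[H^1]{\Delta_\bl u}\lesssim2^{-k|\bl|_1-\xi},\qquad
 \xi=\max_{2\le m\le d}(\eta_0\ell_m-kL_{m+1})\ge0.
\]
By the definition of $\xi$, we have $L_m\le\xi/\eta_0+(1+k/\eta_0)L_{m+1}$ for $m\ge2$. Backward induction yields $|\bl|_1-|\bl|_\infty=L_2\le C\xi$, and we take $\eta=1/C$.
\end{proof}

Following the energy-based sparse grids of~\cite{BG,GK}, define
\[
 \mathcal E_n=\Bigl\{\bl\in\mathbb N_0^d:|\bl|_1+\frac\eta{2k}(|\bl|_1-|\bl|_\infty)\le n\Bigr\},
 \qquad N_n=\sum_{\bl\in\mathcal E_n}\dim\bigotimes_jX_{\ell_j}.
\]
The set $\mathcal E_n$ is downward closed, because $|\bl|_1-|\bl|_\infty=\min_j\sum_{i\ne j}\ell_i$. The number $N_n$ counts the unknowns of all its full-grid problems together.

\begin{theorem}[Optimal rates]\label{thm:optimal}
Let $\beta>k/\sigma_*$, which holds for every operator if $\beta>2kd$, and choose $\sigma\in(k/\beta,\sigma_*)$. Then
\[
 \norm[H^1]{u-u_n^c}\lesssim2^{-kn},\qquad
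 \norm[H^1]{u-u_{\mathcal E_n}^c}\lesssim2^{-kn}\lesssim N_n^{-k}.
\]
\end{theorem}
\begin{proof}
Fix the position of a largest entry of $\bl$, and let $\bl'\in\mathbb N_0^{d-1}$ collect the other entries. For $\gamma\in\{0,\eta/(2k)\}$, sum first over the largest entry. \Cref{lem:gain} gives
\[
 \sum_{|\bl|_1+\gamma|\bl'|_1>n}\norm[H^1]{\Delta_\bl u}
 \lesssim2^{-kn}\sum_{\bl'}2^{-(\eta-k\gamma)|\bl'|_1}\lesssim2^{-kn}.
\]
The two values of $\gamma$ give the two error bounds. In the same way,
\[
 N_n\lesssim\sum_{\bl\in\mathcal E_n}2^{|\bl|_1}
 \lesssim2^n\sum_{\bl'}2^{-\eta|\bl'|_1/(2k)}\lesssim2^n,
\]
which proves the last inequality.
\end{proof}

\subsection{Diagonal diffusion on uniform grids}
Without mixed derivatives, reflection provides unweighted regularity of the semidiscrete problems. This extends the first-order convergence known for Poisson's equation~\cite{PZ} to variable coefficients. Write $\partial_R=\prod_{j\in R}\partial_j$ and $[v]_S=\sum_{R\subset S}\norm{\partial_RDv}$.

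\begin{theorem}\label{thm:diagonal}
Let $\beta=1$, let $A$ be diagonal, and let $b=0$ and $c\ge0$. If $[u]_{[d]}<\infty$, in particular if $u\in H^2_{\rm mix}(\Omega)$, then
\[
 \norm[H^1]{u-u_n^c}\lesssim(n+1)^{d-1}2^{-n}[u]_{[d]}.
\]
\end{theorem}
\begin{proof}
Let $v\in H_0^1(\Omega)$ with $[v]_S<\infty$. For $j\in S$ and $i\ne j$, the function $D_iv$ vanishes on the faces $x_j\in\{0,1\}$. The same is true of $\partial_RD_iv$ for $R\subset S\setminus\{j\}$. We have $\norm{g-P_\ell g}\lesssim2^{-\ell}\norm{g'}$ on $H^1(I)$, and the same bound for $\Pi_\ell$ on $H_0^1(I)$. Hence \eqref{eq:tensor-commute} gives
\begin{equation}\label{eq:unweighted}
 [E_Rv]_{S\setminus R}\lesssim h_R[v]_S,\qquad R\subset S.
\end{equation}

Now let $T\ne\emptyset$ and $S=T^c$. Extend $v$ oddly and the coefficients evenly in each variable to the torus $(\mathbb R/2\mathbb Z)^d$. By the boundary values just noted, $\partial_RDv$ remains in $L^2$ for $R\subset S$. The derivatives $\partial_R$ of the extended coefficients are bounded.

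Let $\widetilde V_T$ consist of the periodic $H^1$ functions that, in each $x_j$ with $j\in T$, are odd extensions of members of $X_{\ell_j}$. The extended form is coercive on $\widetilde V_T$ because $T\ne\emptyset$. It is invariant under coordinate reflections because $A$ is diagonal and $b=0$. The Galerkin projection of $v$ onto $\widetilde V_T$ is therefore odd in every variable, and so it is the extension of $G_Tv$.

The space $\widetilde V_T$ is invariant under translations in the directions of $S$. Taking one difference quotient in each direction of $R\subset S$ and using the Leibniz rule gives
\[
 \norm{\partial_RDG_Tv}\lesssim[v]_R+\sum_{R'\subsetneq R}\norm{\partial_{R'}DG_Tv}.
\]
Thus $[G_Tv]_{T^c}\lesssim[v]_{T^c}$. With this bound and \eqref{eq:unweighted}, induction in \eqref{eq:recursion} gives $[e_{\emptyset,T}]_{T^c}\lesssim h_T[u]_{[d]}$. We conclude by \eqref{eq:difference} and summation over $|\bl|_1>n$.
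\end{proof}

\Cref{tab:rates} collects the upper bounds. The next section shows that the second row is sharp. For variable nondiagonal $A$ on uniform grids, we do not determine whether the exponent \eqref{eq:sigma} can be raised to $1/2$.
\begin{table}[htbp]
\centering
\caption{Bounds for $\norm[H^1]{u-u_n^c}$ with smooth data, in every dimension.}\label{tab:rates}
\begin{tabular}{lll}
\toprule
Problem&Grids&Error\\\midrule
general $A$&uniform&$2^{-\sigma n}$ for all $\sigma<\sigma_*$\\
constant $A$&uniform&$2^{-\sigma n}$ for all $\sigma<1/2$\\
as in \cref{thm:diagonal}&uniform&$(n+1)^{d-1}2^{-n}$\\
constant or diagonal $A$&$\beta>2k$&$2^{-kn}$\\
general $A$&$\beta>2kd$&$2^{-kn}$\\\bottomrule
\end{tabular}
\end{table}

\section{Loss of accuracy on uniform grids}\label{sec:counter}
In this section, $\beta=1$ and $d\ge3$. For $\theta\in(\pi/2,\pi)$, consider
\begin{equation}\label{eq:example}
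 Lu-\sum_{j=3}^d\partial_j^2u=f,\qquad
 L=-\partial_1^2+2\cos\theta\,\partial_1\partial_2-\partial_2^2,
\end{equation}
with homogeneous Dirichlet conditions. Put $\lambda=\pi/\theta\in(1,2)$. Discretizing $x_3,\ldots,x_d$ creates a singularity of exponent $\lambda$ along $x_1=x_2=0$, even when $u$ is smooth. We construct a functional that isolates this singularity from all other terms in \eqref{eq:combination}.

\subsection{The corner singularity}
In the variable $\zeta=x_1+e^{\mathrm i\theta}x_2$, we have $L=-\sin^2\theta\,\Delta_\zeta$. The square $I^2$ becomes a rhombus with angle $\theta$ at the origin. Let $\mathfrak s=\im\zeta^\lambda$, and let $(L+\mu)^{-1}$ denote the Dirichlet resolvent on $I^2$. The following is a simple case of the classical corner expansion~\cite{Kondratev}.

\begin{lemma}\label{lem:corner}
Let $\mu>0$, and let $\varphi_0\ge0$ be smooth on $[0,1]^2$ and not identically zero. Then there is $c_0>0$ such that
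\[
 (L+\mu)^{-1}\varphi_0=c_0\mathfrak s+o(|\zeta|^\lambda)\qquad\text{as }\zeta\to0.
\]
\end{lemma}
\begin{proof}
The function $z=(L+\mu)^{-1}\varphi_0$ is positive and bounded by the maximum principle, so $\Delta_\zeta z$ is bounded. The conformal map $\xi=\zeta^\lambda$ takes a small sector to a half-disc and preserves the Dirichlet integral. There $\Delta_\xi z=O(|\xi|^{2/\lambda-2})$, which lies in $L^p$ for some $p>2$ because $\lambda<2$. After odd reflection, $z\in W^{2,p}\subset C^1$ near $\xi=0$. Hence $z=c_0\im\xi+o(|\xi|)$.

With the modified Bessel function $I_\lambda$, put
\[
 z_0=I_\lambda(\sqrt\mu\,|\zeta|/\sin\theta)\sin(\lambda\arg\zeta).
\]
This function satisfies $(L+\mu)z_0=0$ and vanishes on the sides of the sector. Hopf's lemma at the two ends of the bounding arc gives $z\ge\varepsilon z_0$ on that arc for some $\varepsilon>0$. The maximum principle extends this inequality to the sector. Since $z_0/\mathfrak s$ has a positive limit at the origin, $c_0>0$.
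\end{proof}

\subsection{The lower bound}
For smooth $u$, the sparse-grid Galerkin method has $H^1$ error $O(2^{-kn})$, by C\'ea's lemma and the interpolation estimates in~\cite{BG}. The combined solution lies in the same space but converges more slowly.

\begin{theorem}[Failure of the sparse-grid rate]\label{thm:counter}
For every $d\ge3$, $k\ge1$, and $\theta\in(\pi/2,\pi)$, there is $u\in C^\infty(\overline\Omega)\cap H_0^1(\Omega)$ such that the combination technique for \eqref{eq:example} on uniform grids satisfies
\[
 \limsup_{n\to\infty}2^{\lambda n/2}\norm[H^1]{u-u_n^c}>0,\qquad
 \limsup_{n\to\infty}2^{(\lambda+1)n/2}\norm{u-u_n^c}>0.
\]
For $k=1$, one may take $u=\prod_{j=1}^d\sin\pi x_j$.
\end{theorem}
\begin{proof}
Write $t=(x_3,\ldots,x_d)$ and $\psi(t)=\prod_{j\ge3}\sin\pi x_j$. We take $u=\varphi(x_1,x_2)\psi(t)$, where $\varphi$ is smooth, vanishes on $\partial I^2$, and is chosen below.

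\emph{A functional that selects the coarsest level.}
For $v\in L^2(I)$ with odd $2$-periodic extension $\tilde v$, put
\[
 \Theta v=\tilde v(\cdot+\tfrac14)+\tilde v(\cdot-\tfrac14)-\sqrt2\,v.
\]
The operator $\Theta$ is diagonal in the sine basis, so it is symmetric in $L^2(I)$ and in $H_0^1(I)$. It annihilates $\sin\pi x$. It maps $X_\ell$ into itself for $\ell\ge1$, since the mesh size then divides $1/4$.

On $X_0$, however, $\Theta$ is injective. Indeed, for $v\in X_0$ the breakpoints of $\tilde v$ lie in $\frac12\mathbb Z$, and those of its two translates lie in $\frac14+\frac12\mathbb Z$. If $\Theta v=0$, then $\tilde v$ has no breakpoints. It is an odd periodic polynomial, and hence zero.

Let $\psi_0\ne0$ be the $L^2$ projection of $\sin\pi x$ onto $X_0$. Define
\[
 g(t)=\prod_{j\ge3}(\Theta^2\psi_0)(x_j),\qquad
 (\Gamma v)(x_1,x_2)=\int_{I^{d-2}}v(x_1,x_2,t)\,g(t)\,\dd t.
\]
The map $\Gamma$ is bounded in $L^2$ and in $H^1$. Let $\Theta_j$ be $\Theta$ acting in $x_j$, for $j\ge3$. Then $\Theta_jv=0$ implies $\Gamma v=0$, and in particular $\Gamma u=0$. The operator $\Theta_j$ is symmetric with respect to the form of \eqref{eq:example}. If $\ell_j\ge1$, it preserves $\bigotimes_iX_{\ell_i}$ and therefore commutes with the Galerkin projection. Hence $\Theta_ju_\bl=0$, and
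\begin{equation}\label{eq:select}
 \Gamma u_\bl=0\qquad\text{unless }\ell_3=\cdots=\ell_d=0.
\end{equation}

\emph{The semidiscrete solution is singular.}
Let $u_B$ be the semidiscrete solution with $B=\{3,\ldots,d\}$ and all its levels equal to zero, and put $w=\Gamma u_B$. Let $\mu_1,\ldots,\mu_J$ be the distinct eigenvalues of the Galerkin discretization of $-\Delta_t$ on $X_0^{\otimes(d-2)}$. Let $\mathcal P_i$ be the $L^2$ projections onto its eigenspaces. We have $\mu_i>\mu_*:=(d-2)\pi^2$, because the first continuous eigenfunction $\psi$ is not piecewise polynomial. Since $f=((L+\mu_*)\varphi)\psi$, diagonalization gives
\[
 w=\sum_{i=1}^J\gamma_i\bigl(\varphi-(\mu_i-\mu_*)(L+\mu_i)^{-1}\varphi\bigr),
 \qquad\gamma_i=(\mathcal P_i\psi,g).
\]
Here $\sum_i\gamma_i=\norm{\Theta\psi_0}^{2(d-2)}>0$, so we may number the eigenvalues such that $\gamma_1\ne0$.

Choose a nonzero $\varphi_0\in C_c^\infty(I^2)$ with $\varphi_0\ge0$, and set
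\[
 \varphi=\prod_{i=2}^J(L+\mu_i)\varphi_0.
\]
For $i\ge2$, the function $(L+\mu_i)^{-1}\varphi$ has compact support. By polynomial division, $(L+\mu_1)^{-1}\varphi$ differs from $\prod_{i\ge2}(\mu_i-\mu_1)\,(L+\mu_1)^{-1}\varphi_0$ by a compactly supported function. \Cref{lem:corner} gives
\begin{equation}\label{eq:singular}
 w=c_1\mathfrak s+o(|\zeta|^\lambda),\qquad c_1\ne0.
\end{equation}
If $k=1$, then $J=1$. In that case \eqref{eq:singular} also holds for $\varphi=\varphi_0=\sin\pi x_1\sin\pi x_2$, since this function is $O(|\zeta|^2)$.

\emph{Reduction to two dimensions.}
Put
\[
 C_n=\sum_{\ell_1+\ell_2\le n}\Gamma\Delta_{(\ell_1,\ell_2,0,\ldots,0)}u,\qquad
 W_n=\sum_{\ell_1+\ell_2=n}\Gamma u_{(\ell_1,\ell_2,0,\ldots,0)},
\]
where $\ell_1,\ell_2\ge0$. The series defining $\lim C_n$ converges absolutely by \eqref{eq:basic-rate}. Its square partial sums are $\Gamma u_{(M,M,0,\ldots,0)}$, so $C_n\to w$ in $H^1$.

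Write $\bar\partial y_n=y_n-y_{n-1}$. The two-dimensional combination formula reads $C_n=\bar\partial W_n$. By \eqref{eq:combination} and \eqref{eq:select}, $\Gamma u_n^c=\bar\partial^{d-1}W_n$. Since $d\ge3$ and $\Gamma u=0$,
\[
 \Gamma(u_n^c-u)=\bar\partial^{d-2}(C_n-w)\qquad(n\ge d).
\]
Every sequence tending to zero satisfies $y_n=-\sum_{n'>n}\bar\partial y_{n'}$. Suppose that one of the two upper limits in the theorem is zero. Applying this identity $d-2$ times gives
\begin{equation}\label{eq:too-fast}
 \norm[H^1]{w-C_n}=o(2^{-\lambda n/2})\qquad\text{or}\qquad
 \norm{w-C_n}=o(2^{-(\lambda+1)n/2}).
\end{equation}

\emph{Rescaling at the corner.}
Let $n=2m+1$ and $h=2^{-m-1}$. Either alternative in \eqref{eq:too-fast} implies
\[
 \norm[L^2((0,h)^2)]{w-C_n}=o(h^{\lambda+1}).
\]
For the first alternative, this uses Poincar\'e's inequality and the zero boundary values. By \eqref{eq:singular}, $h^{-\lambda}C_n(h\,\cdot)\to c_1\mathfrak s$ in $L^2(I^2)$.

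Every term of $C_n$ has $\min\{\ell_1,\ell_2\}\le m$. On $(0,h)^2$, it is therefore a polynomial of degree at most $k$ in one of the two variables. Hence $\partial_1^{k+1}\partial_2^{k+1}C_n=0$ there in the sense of distributions. Passing to the limit gives $\partial_1^{k+1}\partial_2^{k+1}\mathfrak s=0$. But
\[
 \partial_1^{k+1}\partial_2^{k+1}\mathfrak s
 =\lambda(\lambda-1)\cdots(\lambda-2k-1)\,\im\bigl(e^{\mathrm i(k+1)\theta}\zeta^{\lambda-2k-2}\bigr),
\]
which is not identically zero because $1<\lambda<2$. This contradiction proves the theorem.
\end{proof}

The exponent $\lambda/2=\pi/(2\theta)$ is less than one for every $\theta>\pi/2$, so an arbitrarily small mixed coefficient destroys first-order convergence. It tends to $1/2$ as $\theta\to\pi$. Together with \cref{thm:main}, this shows that the worst-case energy-norm order on uniform grids, over constant-coefficient problems with smooth solutions, equals $1/2$ for all $d\ge3$ and $k\ge1$.

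\section*{Declaration of AI use}
The arguments and the text of this paper were produced by an AI system. No numerical computation was carried out or is used in the proofs.

\end{document}
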